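\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title{On three vertex-disjoint cycles in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bermond--Thomassen conjecture predicts $k$ vertex-disjoint cycles in any digraph whose outdegrees are all at least $2k-1$. The case $k=3$ was settled by Lichiardopol, P\'or and Sereni in 2009, and Bai and Manoussakis shortened the proof in 2018.

This note gives a simpler proof, whose only outside ingredient is Menger's theorem. We show slightly more: one vertex may have outdegree $4$ instead of $5$. For this stronger statement, a single double count replaces the analysis of $4$-cycles.
\end{abstract}

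\section{Introduction}

All cycles and paths in this note are directed, and \emph{disjoint} means vertex-disjoint. Digraphs are finite and non-empty and have no parallel arcs. We allow loops. A loop is a cycle of length $1$ and contributes $1$ to the outdegree of its vertex. The results hold in particular for simple digraphs.

Write $f(k)$ for the least minimum outdegree that forces $k$ disjoint cycles. A complete digraph of order $2k-1$ has too few vertices for $k$ disjoint cycles, so $f(k)>2k-2$.

\begin{conjecture}[Bermond and Thomassen \cite{BT}]\label{conj}
For every positive integer $k$, $f(k)=2k-1$.
\end{conjecture}

Thomassen \cite{T} settled the case $k=2$, and Lichiardopol, P\'or and Sereni \cite{LPS} the case $k=3$. Alon \cite{A} proved $f(k)\le 64k$, and Buci\'c \cite{B} used the case $k=3$ to lower this to $18k$. Recently Bang-Jensen, Wang and Wang \cite{BWW} obtained $f(k)=(2+o(1))k$. The exact value remains unknown for $k\ge4$.

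The shortest earlier proof for $k=3$ that we know is that of Bai and Manoussakis \cite{BM}. It quotes a strengthening of the case $k=2$ from \cite{LPS} and shows that a minimum counterexample has no triangle. It then counts the arcs of an auxiliary subdigraph. The count turns out to be an equality, so the proof goes on to describe the auxiliary subdigraph, to exclude $4$-cycles from it by a case analysis, and finally to construct such a $4$-cycle by two rounds of rerouting.

We strengthen the induction hypothesis so that the count fails by one. Everything after the count then becomes unnecessary. We also prove the lemma quoted from \cite{LPS} in a few lines, so no result on disjoint cycles is assumed.

\section{Main results}

Our aim is the following theorem, which is Theorem 1 of \cite{BM}.

\begin{theorem}[Lichiardopol, P\'or and Sereni \cite{LPS}]\label{thm:five}
A digraph whose outdegrees are all at least $5$ has three disjoint cycles.
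\end{theorem}

It is a special case of the statement that we prove by induction.

\begin{theorem}\label{thm:main}
A digraph whose outdegrees are all at least $5$, except possibly for one vertex of outdegree $4$, has three disjoint cycles.
\end{theorem}

In particular, the cycles in Theorem \ref{thm:five} can be chosen to avoid any prescribed arc.

Several ingredients come from earlier work. The contraction in Lemma \ref{lem:contract} is Thomassen's \cite{T}, and as in \cite{BWW} we let it create loops. Lemma \ref{lem:back} and Claim \ref{cl:out} adapt the proof of Claim 3 in \cite{BM}. The use of Menger's theorem in Claim \ref{cl:menger} and the arcs counted at the end are also taken from \cite{BM}, whose authors credit \cite{LPS} for ideas in the triangle-free case. Lewandowski, Polcyn and Reiher \cite{LPR} determined all outdegree sequences that force two disjoint cycles. Their proof also examines $2$-cycles and reverses all arcs, and they suggested that a degree-sequence form of Conjecture \ref{conj} might be better suited to induction. What this note adds is the use of one deficient vertex to break the count, the argument of Claim \ref{cl:tri} that pays for this vertex, and the short deduction of Lemma \ref{lem:two} from Lemma \ref{lem:back}.

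We now fix the notation. We write $u\to v$ if $uv$ is an arc, and $N^+(v)$, $N^-(v)$ and $d^+(v)$ for the outneighborhood, inneighborhood and outdegree of $v$. A vertex \emph{dominates} a vertex, an arc or a cycle if it sends an arc to every vertex of that object. A \emph{triangle} is a cycle of length $3$. We identify a vertex set with the subdigraph it induces. A cycle is \emph{induced} if its vertices span no further arc; a shortest cycle within any vertex set is induced. Every acyclic digraph has a vertex with no inneighbor and a vertex with no outneighbor.

Menger's theorem (see \cite{BG}) is used in the following form. For vertex sets $P$ and $Q$ of a digraph, either there are three disjoint paths from $P$ to $Q$, or some set of at most two vertices meets every path from $P$ to $Q$.

\section{Proof of Theorem \ref{thm:main}}

We begin with three lemmas.

\begin{lemma}\label{lem:contract}
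Let $D$ be a loopless digraph with an arc $uv$ that no vertex dominates. Then there is a digraph on $V(D)\setminus\{u\}$ in which every vertex has the same outdegree as in $D$, and which has no more disjoint cycles than $D$.
\end{lemma}

\begin{proof}
Delete $u$ and replace each arc $wu$ by $wv$, which is a loop if $w=v$. None of these arcs was already present, so outdegrees are preserved. All new arcs enter $v$, so a family of disjoint cycles uses at most one of them. That arc $wv$ can be replaced by $w\to u\to v$.
\end{proof}

\begin{lemma}\label{lem:back}
Let $D$ be a loopless digraph in which every arc is dominated. Let $C$ be an induced cycle, and let $M$ be the set of vertices outside $C$ with an outneighbor on $C$. Then $M$ contains a cycle, or some $x\in M$ is dominated by every vertex of $C$. In the latter case $x$ forms a $2$-cycle with a vertex of $C$.
\end{lemma}

\begin{proof}
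As $C$ is induced, a vertex dominating an arc of $C$ lies outside $C$, so $M\ne\emptyset$. Suppose that $M$ is acyclic, and choose $x\in M$ with no inneighbor in $M$. Let $y\in C$ be joined to $x$ by an arc in either direction, and let $w$ dominate this arc. Then $w\in C\cup M$ because $w\to y$, and $w\notin M$ because $w\to x$. Hence $w$ is the predecessor of $y$ on $C$, and this predecessor dominates $x$. Starting at an outneighbor of $x$ and repeating this step backwards around $C$, we find that every vertex of $C$ dominates $x$.
\end{proof}

\begin{lemma}[\cite{LPS}]\label{lem:two}
A digraph whose outdegrees are all at least $3$, except for at most two vertices of outdegree $2$, has two disjoint cycles.
\end{lemma}

\begin{proof}
Let $H$ be a counterexample with the fewest vertices. It has no loop, since deleting one vertex leaves a digraph with positive outdegrees, which has a cycle. By Lemma \ref{lem:contract}, every arc is dominated. So the second alternative of Lemma \ref{lem:back} holds for every induced cycle.

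In particular $H$ has a $2$-cycle, say on $\{u,v\}$. Lemma \ref{lem:back} applied to it gives a vertex $w\notin\{u,v\}$ with $u\to w$, $v\to w$ and, say, $w\to u$. Applied to the $2$-cycle on $\{u,w\}$, it gives a vertex $x\notin\{u,w\}$ that is dominated by $w$ and forms a $2$-cycle with $u$ or $w$. If $x\ne v$, this is a third $2$-cycle. If $x=v$, then $v\to w\to v$ is a third $2$-cycle.

For each $2$-cycle $C$, the digraph $H-C$ is non-empty and acyclic, so some vertex has outneighborhood exactly $V(C)$ in $H$. Thus three vertices have outdegree $2$, a contradiction.
\end{proof}

Now let $D$ be a counterexample to Theorem \ref{thm:main} with the least number $n$ of vertices. After deleting arcs, we may assume that one vertex $z$ has outdegree exactly $4$ and all others have outdegree exactly $5$. In particular $n\ge5$. Lemma \ref{lem:two} gives the following fact.
\begin{quote}
$(*)$ If $B$ is a non-empty vertex set and at most two vertices outside $B$ receive arcs from $B$, then $B$ contains two disjoint cycles.
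\end{quote}
Applying $(*)$ to the complement of a cycle of length at most $2$ shows that $D$ has no loop and no $2$-cycle. By Lemma \ref{lem:contract}, every arc is dominated. Every vertex $v$ has an inneighbor, since otherwise $D-v$ is a smaller counterexample. As the arcs entering $v$ are dominated, each vertex of $N^-(v)$ has an inneighbor in $N^-(v)$. We can therefore fix an induced cycle $C_v$ in $N^-(v)$ for every $v$.

\begin{claim}\label{cl:out}
A vertex that dominates a cycle lies on a triangle.
\end{claim}

\begin{proof}
Let $v$ dominate a cycle $C$. Since $D$ has no $2$-cycle, $C$ is disjoint from $C_v$, and Lemma \ref{lem:back} gives a cycle $C'$, disjoint from $C_v$, each of whose vertices has an outneighbor on $C_v$. There are no three disjoint cycles, so $C$ and $C'$ share a vertex $p$. If $q$ is an outneighbor of $p$ on $C_v$, then $v\to p\to q\to v$ is a triangle.
\end{proof}

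\begin{claim}\label{cl:menger}
At most two vertices dominate any given triangle.
\end{claim}

\begin{proof}
Let $X$ be a set of three vertices that dominate a triangle $T$. Three disjoint paths from $T$ to $X$ would close up to three disjoint cycles. So, by Menger's theorem, a set $S$ of at most two vertices meets every path from $T$ to $X$. Let $B$ be the set of vertices reachable from $T\setminus S$ in $D-S$. It is non-empty and all arcs leaving it end in $S$, so by $(*)$ it contains two disjoint cycles. A vertex $x\in X\setminus S$ has no inneighbor in $B$, by the choice of $S$. Hence $C_x$ is disjoint from both cycles, a contradiction.
\end{proof}

\begin{claim}\label{cl:tri}
There is no triangle in $D$.
\end{claim}

\begin{proof}
Suppose that the set $U$ of vertices lying on triangles is non-empty, and let $T$ be any triangle. In $D-T$, a vertex other than $z$ has outdegree $2$ if it dominates $T$, and at least $3$ otherwise. But $D-T$ has no two disjoint cycles. By Lemma \ref{lem:two} and Claim \ref{cl:menger}, it follows that $z\notin T$ and that $z$ has at least two outneighbors on $T$. Since $T$ was arbitrary, $z\notin U$. By Claim \ref{cl:out}, $z$ does not dominate $T$, so it has outdegree exactly $2$ in $D-T$. Lemma \ref{lem:two} now shows that two vertices dominate $T$, and by Claim \ref{cl:out} both belong to $U$.

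Thus every vertex of $U$ has at least three inneighbors in $U$: its predecessor on a triangle and the two vertices dominating that triangle. Lemma \ref{lem:two}, applied to $U$ with all arcs reversed, gives two disjoint cycles in $U$. So $C_z$ must contain a vertex $u$ of some triangle $T$. As $u\to z$, the two outneighbors of $z$ on $T$ are the vertices other than $u$, and one of them is the predecessor $p$ of $u$. Then $z\to p\to u\to z$ is a triangle, contrary to $z\notin U$.
\end{proof}

To finish, call an arc $uv$ a \emph{shortcut} if $u\to w\to v$ for some vertex $w$. For each $v$, every arc from $C_v$ to $v$ is a shortcut, with $w$ the successor of its tail on $C_v$. By Claim \ref{cl:tri}, at least $4$ shortcuts therefore enter $v$. For each $u$, Claims \ref{cl:out} and \ref{cl:tri} show that $N^+(u)$ is acyclic. So some $v\in N^+(u)$ has no inneighbor in $N^+(u)$, which means that $uv$ is not a shortcut. Hence at most $d^+(u)-1$ shortcuts leave $u$. Counting shortcuts by heads and by tails gives
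\[
4n\;\le\;\sum_{u\in V(D)}\bigl(d^+(u)-1\bigr)\;=\;4n-1 .
\]
This contradiction proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:five}. \qed

\end{document}
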